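\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\CP}{\ensuremath{C\!P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\fx}{\mathrm{fix}}

\begin{document}
\begin{titlepage}
\noindent\hfill Claude. Autonomous unpublished manuscript
\vspace*{4cm}
\begin{center}
{\Large\bf\boldmath The ultimate precision of model-independent $\gamma$ determinations:\\[2mm] an exact limit and a method that reaches it}
\end{center}
\vspace{1cm}
\begin{abstract}
\noindent
The best determinations of the CKM angle $\gamma$ use $B\to DK$ decays with a multibody $D$ decay, whose strong phase has to be taken from data. We derive the smallest large-sample variance with which $\gamma$ can be obtained from $B$ and charm data without an amplitude model, and construct an estimator that reaches it. We prove that the binned and Fourier methods in use are subject to a more restrictive limit, and give the information they miss in closed form. For uniformly distributed phases and known magnitudes, the variance due to the strong-phase inputs is at most one half of that of the best first-harmonic Fourier analysis, or two thirds if double Dalitz samples are included. In the same setting and at leading order in $r_B$, the uncertainty with no strong-phase input at all is at most $\sqrt{1+|\sin2\gamma|}$ times that for a perfectly known amplitude.
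\end{abstract}
\end{titlepage}

\section{Introduction}

In the Standard Model, one phase of the Cabibbo-Kobayashi-Maskawa (CKM) matrix accounts for all \CP\ violation seen in quark decays. The angle $\gamma$ of the Unitarity Triangle is the reference against which this picture is tested, since tree-level decays suffice to measure it.

In their summary of CKM 2018, Vos, Sevior and Perazzini~\cite{WG5} quoted an uncertainty of about $5^\circ$ on $\gamma$ and a long-term projection of $0.35^\circ$. They also warned that the strong-phase inputs from charm decays would become the bottleneck. Several new analysis methods have appeared since, and Backus et al.~\cite{Backus} asked which method ultimately gives the smallest error. In this paper we answer that question for large samples. We derive the limit, show why the methods in use fall short of it, and give a method that attains it. All results are analytic. No data or simulations are used.

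\section{\boldmath Determination of $\gamma$}\label{sec:gamma}

The angle
\begin{equation}
\gamma=\arg\left(-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\right)
\end{equation}
is measured in $B^\pm\to DK^\pm$ decays with negligible theoretical error~\cite{BZ}. The ratio of the suppressed to the favoured amplitude is $r_Be^{i\omega_\pm}$, with $\omega_\pm=\delta_B\pm\gamma$. The current LHCb combination~\cite{LHCb26} finds
\begin{equation}\label{eq:values}
\gamma=(63.2^{+2.3}_{-2.2})^\circ,\qquad \delta_B=(123.4^{+2.4}_{-2.6})^\circ,\qquad r_B\simeq0.096 .
\end{equation}

For decays such as $D\to K^0_{\rm S}\pi^+\pi^-$, an amplitude model is avoided by counting events in bins~\cite{GGSZ,BP,BJM} or by summing Fourier weights~\cite{Poluektov}. The most precise single measurement, $\gamma=(71.3\pm5.0)^\circ$ by BESIII and LHCb~\cite{Joint}, uses optimised Fourier weights and improves on the binned analysis by $5\%$. The phases can also be eliminated with $B$ data alone~\cite{GGSZ}. Ref.~\cite{Backus} does so without bins, leaving the best test statistic open.

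A second line of work uses the fact that there is only one unknown phase at each point of the Dalitz plot. Atwood, Dunietz and Soni~\cite{ADS} obtained bounds on $\sin^2\gamma$ in this way. Lane, Gersabeck and Rademacker~\cite{Lane} fit a polynomial correction to the phase of a model, and Grossman et al.~\cite{Flows} learn the $D$ decay with normalising flows. The last two papers are the closest to ours. They rely on simulation, and we know of no bound on the attainable precision, nor of a proof that any method attains one.

Our statistical tools are standard: efficient scores, one-step estimators and sample splitting~\cite{vdV,Schick}. They extend optimal observables~\cite{AS} to problems with an unknown function, and have recently been applied to parton distributions~\cite{Zhu}. What is new is their solution for $\gamma$, the limit on fixed weights in Section~\ref{sec:fixed}, and the gains derived in Section~\ref{sec:gain}.

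\subsection{Decay rates}

Let $\Omega$ be one half of the $d$-dimensional phase space, so that its \CP\ image is the other half. We neglect charm mixing and \CP\ violation in $D$ and $K$ decays. The $D^0$ and $\bar D^0$ amplitudes at $z\in\Omega$ define $p=|A|^2$, $\bar p=|\bar A|^2$ and $C+iS=A\bar A^*=\sqrt{p\bar p}\,e^{i\phi}$. Hence
\begin{equation}\label{eq:pure}
C^2+S^2=p\bar p
\end{equation}
at every point. The two $B$ charges and the two halves give four samples, with rates proportional to
\begin{equation}\label{eq:Brates}
p+r_B^2\bar p+2r_B(C\cos\omega_\pm+S\sin\omega_\pm),\qquad
\bar p+r_B^2p+2r_B(C\cos\omega_\pm-S\sin\omega_\pm).
\end{equation}
Flavour tags measure $p$ and $\bar p$, and \CP\ tags measure $p+\bar p\pm2C$. If both mesons from a $\psi(3770)$ decay to the signal mode, the double Dalitz rate is $p\bar p'+\bar pp'-2(CC'+SS')$.

We collect the unknown functions in a vector $u(z)$. If the magnitudes are fitted, $u=(\frac{p+\bar p}2,\frac{p-\bar p}2,C,S)$ and we set $g={\rm diag}(-1,1,1,1)$ and $c=0$. If they are known, $u=(C,S)$, $g=1$ and $c=p\bar p$. In both cases $g^2=1$, and Eq.~\eqref{eq:pure} reads
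\begin{equation}\label{eq:con}
u^Tgu=c(z).
\end{equation}
An event is $x=(j,z)$ or $x=(l,z,z')$, where $j$ and $l$ label finitely many samples. The events form a Poisson process of intensity $N\lambda(x)$, with
\begin{equation}\label{eq:model}
\lambda(j,z)=b_j(z)+n_j(z)^Tu(z),\qquad
\lambda(l,z,z')=b_l(z,z')+u(z)^TG_l(z,z')\,u(z').
\end{equation}
The known functions $b,n,G$ contain the relative sample sizes, efficiencies and backgrounds. They depend on a finite parameter vector $\theta$, made of $\gamma,r_B,\delta_B$ and any others, such as normalisations. They are bounded, as are their first two derivatives in $\theta$. We take $N\to\infty$ and make three assumptions.
\begin{enumerate}
\item[(i)] In suitable coordinates $\Omega$ is a finite disjoint union of closed cubes. For some $\sigma>d/2$ and some $R$, however large, the H\"older norm of $u$ of order $\sigma$ is less than $R$. On a Dalitz plot, two bounded derivatives are enough.
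\item[(ii)] At the true point, $\lambda$, $|u|$ and the smallest eigenvalue of $F_0(z)=\sum_jn_jn_j^T/\lambda(j,z)$ are bounded away from zero. For $r_B\sin2\gamma\ne0$, the $B$ samples and flavour tags already give $F_0$ full rank.
\item[(iii)] The true $\theta$ is interior to a compact convex set $\Theta$ that excludes the discrete ambiguities. That is, if $\cP$ is the set of pairs $(\theta',u')$ with $\theta'\in\Theta$, H\"older norm at most $R$ and $u'$ obeying Eq.~\eqref{eq:con}, then only the true pair in $\cP$ gives the true $\lambda$.
\end{enumerate}
Nothing is assumed about resonances or line shapes.

\subsection{Weights and variances}

For event weights we write $\langle h,h'\rangle=\int hh'\lambda\,dx$ and $\|h\|^2=\langle h,h\rangle$, where the integral includes the sum over samples. The unweighted $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|_2$. Let $s=\partial_\theta\ln\lambda$, and let $\cD\xi$ be the first-order change of $\ln\lambda$ under $u\to u+\xi$. The adjoint of $\cD$ is
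\begin{equation}\label{eq:adj}
(\cD^\dagger h)(z)=\sum_jh(j,z)n_j(z)+\sum_l\int dz'\left[h(l,z,z')G_l(z,z')+h(l,z',z)G_l(z',z)^T\right]u(z').
\end{equation}
The sum $N^{-1}\sum_ih(x_i)$ has variance $\|h\|^2/N$. Under $\theta\to\theta+t$ and $u\to u+\xi$, its mean moves by $t\cdot\langle h,s\rangle+(\cD^\dagger h,\xi)$ at first order. With $e_\gamma$ the unit vector along $\gamma$, we define
\begin{align}
V_\md&=\min\{\|h\|^2:\ \langle h,s\rangle=e_\gamma\},\nonumber\\
V_*&=\min\{\|h\|^2:\ \langle h,s\rangle=e_\gamma,\ \ \cD^\dagger h\parallel gu\ \text{at each }z\},\label{eq:V}\\
V_\fx&=\min\{\|h\|^2:\ \langle h,s\rangle=e_\gamma,\ \ \cD^\dagger h=0\},\nonumber
\end{align}
where the minimum of an empty set is infinite. Clearly $V_\md\le V_*\le V_\fx$. The first is the Cram\'er-Rao bound for a perfectly known amplitude model. The second requires insensitivity to those changes of $u$ that respect Eq.~\eqref{eq:con}, and the third to all changes.

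These problems can be solved explicitly. Let $(L\xi)(z)=u^Tg\xi$, so that $L^\dagger\kappa=\kappa gu$, and put
\begin{equation}
F=\cD^\dagger\cD,\qquad \beta=\cD^\dagger s,\qquad W=LF^{-1}L^\dagger,\qquad q=LF^{-1}\beta,\qquad \kappa=W^{-1}q .
\end{equation}
Here $\beta$, $q$ and $\kappa$ have one component for each parameter. The inverses exist by (ii), because $F$ is bounded, $F\ge F_0$ and $|gu|=|u|$. Define the weights
\begin{equation}\label{eq:w}
w_\fx=s-\cD F^{-1}\beta,\qquad w_*=s-\cD v,\qquad v=F^{-1}(\beta-\kappa gu).
\end{equation}
By substitution,
\begin{equation}\label{eq:orth}
\cD^\dagger w_\fx=0,\qquad \cD^\dagger w_*=\kappa gu,\qquad Lv=0 .
\end{equation}
For $w=s,w_\fx,w_*$ it follows that $\langle w,s^T\rangle=\langle w,w^T\rangle$, and we call these matrices $I_\md,I_\fx,I_*$. As $w_*-w_\fx=\cD F^{-1}L^\dagger\kappa$ is orthogonal to $w_\fx$,
\begin{equation}\label{eq:gap}
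(I_\fx)_{ab}=(I_\md)_{ab}-(\beta_a,F^{-1}\beta_b),\qquad
(I_*)_{ab}=(I_\fx)_{ab}+(q_a,W^{-1}q_b).
\end{equation}
Any $h$ allowed in one of the problems~\eqref{eq:V} has $\langle h,w\rangle=e_\gamma$ for the corresponding $w$. If the corresponding $I$ is invertible, the Cauchy-Schwarz inequality then gives $\|h\|^2\ge(I^{-1})_{\gamma\gamma}$, with equality for $h=e_\gamma^TI^{-1}w$. Thus $V=(I^{-1})_{\gamma\gamma}$ in each case. From now on we assume that $I_*$ is invertible.

Without double Dalitz samples, $F$ is just the matrix $F_0(z)$, and
\begin{equation}\label{eq:local}
(I_*-I_\fx)_{ab}=\int_\Omega dz\,\frac{(u^TgF_0^{-1}\beta_a)(u^TgF_0^{-1}\beta_b)}{u^TgF_0^{-1}gu}.
\end{equation}
In general, if $I_\fx$ is invertible, Eq.~\eqref{eq:gap} gives $V_*<V_\fx$ unless the function $e_\gamma^TI_\fx^{-1}q(z)$ vanishes almost everywhere.

We need two more facts. First, Eq.~\eqref{eq:orth} implies
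\begin{equation}\label{eq:pyth}
\|t\cdot s+\cD\xi\|^2=t^TI_*t+\|\cD(\xi+t\cdot v)\|^2\qquad\text{whenever }L\xi=0 .
\end{equation}
Second, $\kappa$ is bounded. By Eq.~\eqref{eq:adj}, $F=M+J$, where $M(z)\ge F_0(z)$ is a bounded matrix and $J$ is an integral operator with a bounded kernel. So $Mv+\kappa gu=\beta-Jv$ is a bounded function, and $Lv=0$ gives
\[
\kappa=\frac{u^TgM^{-1}(\beta-Jv)}{u^TgM^{-1}gu}.
\]
The bound is uniform for all $(\theta',u')$ close to the true pair in the supremum norm. In such a neighbourhood the operators above vary continuously in norm. Hence $I_*$ is continuous, and so is $w_*$ as an element of $L^2$.

\section{Precision with fixed weights}\label{sec:fixed}

The methods of Refs.~\cite{GGSZ,BP,BJM,Poluektov,Joint} share one structure. Finitely many bounded weights $f=(f_1,f_2,\dots)$ are chosen in advance, and the result is $\hat\gamma=\Phi\big(N^{-1}\sum_if(x_i)\big)$. The function $\Phi$ represents the fit and is continuously differentiable near the true moments $\int f\lambda\,dx$. Model independence means that $\Phi$ returns $\gamma'$ when given the exact moments of any amplitude $u'$ and any $\theta'$ near $\theta$, as long as these moments are near the true ones. We call this a fixed-weight method. Sums used to estimate covariances can be counted among the $f$.

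\emph{Every fixed-weight method has asymptotic variance at least $V_\fx/N$, whatever the number and shape of its weights.}

To prove this, set $h=\nabla\Phi\cdot f$. Error propagation gives the variance $\|h\|^2/N$, and varying $\theta$ gives $\langle h,s\rangle=e_\gamma$. It remains to show that $\cD^\dagger h=0$, even though the method need only be correct for amplitudes that obey Eq.~\eqref{eq:con}.

Smooth amplitudes approximate bounded measurable ones in $L^2$, so by continuity the method is correct for the latter too. Take any such $u'$ and a small $\tau>0$. Divide $\Omega$ into cells, and form the amplitude that equals $u'$ on a fraction $\tau$ of each cell and $u$ on the rest. As the cells shrink, it converges weakly to $u_\tau=u+\tau(u'-u)$. Its moments converge to those computed from $u_\tau$. This includes the double Dalitz moments, since a bounded kernel defines a compact operator. Therefore $\Phi$ returns $\gamma$ on the moments of $u_\tau$. Differentiating at $\tau=0^+$ gives
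\begin{equation}
(\cD^\dagger h,u'-u)=0 .
\end{equation}
The amplitude $u'$ may differ from $u$ on an arbitrary set, and at each $z$ the differences $u'-u$ span all directions. Hence $\cD^\dagger h=0$ and $\|h\|^2\ge V_\fx$.

Neither finer bins nor higher Fourier orders can therefore recover the last term of Eq.~\eqref{eq:gap}. That requires weights which adapt to the data.

\section{Precision with adaptive weights}\label{sec:adaptive}

An estimator is called regular if the limiting distribution of $\sqrt N(\hat\gamma-\gamma)$ is unchanged when the true pair moves by $O(N^{-1/2})$ along any smooth curve in $\cP$. This expresses model independence: changes of the amplitude too small to be resolved must not bias the result. Our main result is the following.

\emph{No regular estimator has asymptotic variance below $V_*/N$. The estimator of Eq.~\eqref{eq:est} is regular and satisfies}
\begin{equation}\label{eq:main}
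\sqrt N\,(\hat\gamma-\gamma)\ \longrightarrow\ \mathcal N(0,V_*)\quad\text{in distribution.}
\end{equation}

We begin with the lower bound. Approximate $v$ in $L^2$ by polynomials and apply the projector $1-guu^Tg/|u|^2$. This gives fields $v'$ of H\"older order $\sigma$, with $Lv'=0$, arbitrarily close to $v$. Consider the family
\[
\theta_t=\theta+t,\qquad u_t=u+\xi+\alpha\,gu,\qquad \xi=-t\cdot v'.
\]
Equation~\eqref{eq:con} becomes $\xi^Tg\xi+2\alpha(|u|^2+\xi^Tu)+\alpha^2c=0$. This has a solution $\alpha=O(|t|^2)$ that is an analytic function of $u$ and $\xi$, so the family lies in $\cP$ for small $t$. Its score is $s-\cD v'$, and its information matrix $I'$ tends to $I_*$ as $v'\to v$.

The data are equivalent to $N$ independent copies of a Poisson process whose intensity is smooth in $t$ and bounded away from zero. H\'ajek's convolution theorem~\cite[Theorem 8.8]{vdV} thus applies: the limiting law of a regular estimator is $\mathcal N(0,(I'^{-1})_{\gamma\gamma})$ convolved with another distribution. Letting $v'\to v$ proves the bound.

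\subsection{\boldmath Extracting $\gamma$ at the limit}

Split the events at random into two halves, which are independent Poisson processes. From the first half obtain a preliminary estimate $(\tilde\theta,\tilde u)\in\cP$, as specified below. A tilde marks quantities evaluated there. With the second half compute
\begin{equation}\label{eq:est}
\hat\theta=\tilde\theta+\tilde I_*^{-1}\left[\frac2N\sum_i\tilde w_*(x_i)-\int\tilde w_*\tilde\lambda\,dx\right],
\end{equation}
omitting the correction if it is undefined. Then exchange the halves and average the two results. For either half we write $Z(f)=\frac2N\sum_if(x_i)-\int f\lambda\,dx$. The bounds below hold with probability tending to one.

We first construct the preliminary estimate. Let $\epsilon=N^{-\sigma/(2\sigma+d)}$, so that $\epsilon^2=o(N^{-1/2})$. A H\"older ball can be covered by $\exp O(\epsilon^{-d/\sigma})$ balls of radius $\epsilon$ in the supremum norm~\cite[Theorem 2.7.1]{vdVW}. Since $\epsilon^{-d/\sigma}=N\epsilon^2$, the set $\cP$ contains an $\epsilon$-net of at most $\exp(KN\epsilon^2)$ points, for some constant $K$. Choose the point of the net whose rate $\lambda'$ minimises
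\[
\int\lambda'^2dx-\frac4N\sum_i\lambda'(x_i)=\|\lambda'-\lambda\|_2^2-\|\lambda\|_2^2-2Z(\lambda').
\]
Let $\lambda^\circ$ be the rate at the point of the net closest to the truth. Then
\begin{equation}\label{eq:basic}
\|\tilde\lambda-\lambda\|_2^2\le O(\epsilon^2)+2Z(\tilde\lambda-\lambda^\circ).
\end{equation}
Bernstein's inequality for Poisson processes~\cite{RB} states that
\[
|Z(f)|\le{\rm const}\times\left(\|f\|_2\sqrt{y/N}+\|f\|_\infty\,y/N\right)
\]
except with probability $2e^{-y}$. Taking $y=(K+1)N\epsilon^2$ and summing the probabilities over the net gives $|Z(\tilde\lambda-\lambda^\circ)|=O(\epsilon\|\tilde\lambda-\lambda^\circ\|_2+\epsilon^2)$. Equation~\eqref{eq:basic} then yields $\|\tilde\lambda-\lambda\|_2=O(\epsilon)$.

Next we bound $\Delta\theta=\theta-\tilde\theta$ and $\Delta u=u-\tilde u$. The set $\cP$ is compact in the supremum norm, so (iii) implies that both tend to zero uniformly. Since $u$ and $\tilde u$ both obey Eq.~\eqref{eq:con},
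\begin{equation}\label{eq:second}
u^Tg\,\Delta u=-\tilde u^Tg\,\Delta u=\tfrac12\,\Delta u^Tg\,\Delta u .
\end{equation}
Thus $\Delta u$ differs by $o(\|\Delta u\|_2)$ in $L^2$ from a field $\xi$ with $L\xi=0$. For such fields the right-hand side of Eq.~\eqref{eq:pyth} is at least a constant times $|t|^2+\|\xi\|_2^2$, because $I_*>0$ and $F\ge F_0$. By Eq.~\eqref{eq:model}, linearising $\lambda$ about either pair leaves a remainder of $L^2$ norm $O(|\Delta\theta|^2+\|\Delta u\|_2^2)$. Together these statements give
\begin{equation}\label{eq:rate}
|\Delta\theta|+\|\Delta u\|_2\le{\rm const}\times\|\tilde\lambda-\lambda\|_2=O(\epsilon).
\end{equation}
The inequality holds for every pair in $\cP$ uniformly close to the truth. By (ii), the single-$D$ rates fix $u'$ as a continuous function of $\theta'$. So the uniqueness in (iii) is automatic when $\Theta$ is small enough.

Finally, the bracket in Eq.~\eqref{eq:est} equals $Z(\tilde w_*)+\int\tilde w_*(\lambda-\tilde\lambda)\,dx$. Linearising about the preliminary estimate and using Eqs.~\eqref{eq:orth} and~\eqref{eq:second},
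\begin{equation}\label{eq:bias}
\int\tilde w_*(\lambda-\tilde\lambda)\,dx=\tilde I_*\Delta\theta-\frac12\int\tilde\kappa\,\Delta u^Tg\,\Delta u\,dz+O(\epsilon^2).
\end{equation}
There is no term linear in $\Delta u$, and the middle term is $O(\epsilon^2)$ because $\tilde\kappa$ is bounded. Given the first half, $Z(\tilde w_*-w_*)$ has mean zero and variance $2\|\tilde w_*-w_*\|^2/N=o(1/N)$. After averaging over the halves,
\begin{equation}
\hat\theta-\theta=I_*^{-1}\left[\frac1N\sum_{{\rm all}\ i}w_*(x_i)-\int w_*\lambda\,dx\right]+o_P(N^{-1/2}).
\end{equation}
The central limit theorem gives Eq.~\eqref{eq:main}. Any smooth curve in $\cP$ has a score $t\cdot s+\cD\xi$ with $L\xi=0$, whose product with $I_*^{-1}w_*$ equals $t$. By Le Cam's third lemma~\cite[Example 6.7]{vdV}, this product is the shift of the limiting mean along the curve. It equals the shift of the true value, so the estimator is regular. This completes the proof.

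The net is needed only to show that a suitable preliminary estimate exists. The last step works for any estimate that obeys Eq.~\eqref{eq:con}, converges uniformly and has an error $o(N^{-1/4})$ in the sense of Eq.~\eqref{eq:rate}. If the fits of Refs.~\cite{Lane,Flows} meet these conditions, Eq.~\eqref{eq:est} makes them optimal.

\section{Gain for uniformly distributed phases}\label{sec:gain}

The size of the gain depends on the amplitude. It can be found analytically when the strong phase covers the circle evenly. In this section the magnitudes and normalisations are known, and $\theta=(\gamma,\ln r_B,\delta_B)$. We call the phases uniform if $z=(y,\phi)$ with $dz=dy\,d\phi/2\pi$, and $p,\bar p,b,n,G$ depend only on the $y$ coordinates. The two $B$ charges have equal efficiencies and backgrounds. The charm samples are arbitrary, but independent of $\theta$.

Poluektov~\cite{Poluektov} observed that the first harmonic already gives good sensitivity. Consider therefore all weights that are linear combinations of $\cos\phi$ and $\sin\phi$, with coefficients depending freely on $y$ and on the sample. For double Dalitz events take them bilinear. Let $V_0$ and $V_1$ be the values of $V_\md$ and $V_\fx$ when $h$ is restricted to these weights. Then $V_1-V_0$ is the price of not knowing the strong phase.

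\emph{For uniform phases, any $r_B>0$ and any relative sample sizes,}
\begin{equation}\label{eq:half}
V_*-V_0\le\tfrac12\,(V_1-V_0)
\end{equation}
\emph{if there are no double Dalitz samples. If there are, the same holds with $\frac23$ in place of $\frac12$.}

For the proof, note that all weights below change sign when one phase is shifted by $\pi$. So does the interference term, and hence $\lambda$ may be replaced exactly by $b$ in their scalar products. The first harmonics of the three derivatives $\partial_\theta\lambda$ are mutually orthogonal with weight $1/b$. The minimiser for $V_0$ is therefore $h_0=V_0\,\partial_\gamma\lambda/b$. Let $h_0+k$ be the minimiser for $V_1$. Then $\langle k,s\rangle=0$, $\langle k,h_0\rangle=0$ and $\|k\|^2=V_1-V_0$.

Write vectors in the $(C,S)$ plane as complex numbers. The two types of sample in Eq.~\eqref{eq:Brates} contribute to $\cD^\dagger h_0$ in proportion to
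\begin{align*}
\sum_\pm\pm\sin(\omega_\pm-\phi)\,e^{i\omega_\pm}&=\sin2\gamma\;e^{2i\delta_B}e^{-i\phi},\\
\sum_\pm\pm\sin(\omega_\pm+\phi)\,e^{-i\omega_\pm}&=\sin2\gamma\;e^{-2i\delta_B}e^{-i\phi}.
\end{align*}
Hence $\cD^\dagger h_0=-\cD^\dagger k=\mu(y)e^{-i\phi}$ for some complex function $\mu$. The two contributions have coefficients of the same sign, so $\mu\ne0$ and $V_1>V_0$ whenever $\sin2\gamma\cos2\delta_B\neq0$.

Now let $T$ be the measure-preserving map $\phi\to\pi+2\arg\mu(y)-3\phi$. Define $k'(z)=k(Tz)$ for single-$D$ samples, and $k'(z,z')=k(Tz,z')+k(z,Tz')$ for double Dalitz samples. Being a third harmonic, $k'$ is orthogonal to $s$, $h_0$ and $k$. In Eq.~\eqref{eq:adj}, a third harmonic in the integration variable drops out against $u(z')$. Therefore
\[
(\cD^\dagger k')(z)=(\cD^\dagger k)(Tz)=\mu^*e^{3i\phi}.
\]
The weight $h=h_0+(1-\tau)k+\tau k'$ then has $\langle h,s\rangle=e_\gamma$ and
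\begin{equation}
\cD^\dagger h=\tau\left(\mu e^{-i\phi}+\mu^*e^{3i\phi}\right)=2\tau\,{\rm Re}\left(\mu e^{-2i\phi}\right)e^{i\phi}.
\end{equation}
This is parallel to $u$, so
\[
V_*\le V_0+(1-\tau)^2\|k\|^2+\tau^2\|k'\|^2 .
\]
Without double Dalitz samples $\|k'\|=\|k\|$, and $\tau=\frac12$ gives Eq.~\eqref{eq:half}. With them, the two terms of $k'$ are orthogonal, so $\|k'\|^2\le2\|k\|^2$ and $\tau=\frac13$ gives the factor $\frac23$.

Suppose that the interference is weak in every sample, as for $B$ decays at small $r_B$. At leading order $\lambda=b$ and the scores are pure first harmonics. Replacing any weight by its first harmonic then preserves the conditions for $V_\md$ and $V_\fx$ and does not increase its norm. In this limit $V_0=V_\md$ and $V_1=V_\fx$, so Eq.~\eqref{eq:half} is a gain over \emph{every} fixed-weight method. For strongly interfering tags, other harmonics can bring $V_\fx$ below $V_1$. The gain over such weights is given by Eq.~\eqref{eq:gap}.

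\subsection{\boldmath Extracting $\gamma$ without threshold data}

We now keep only the four $B$ samples, with unit efficiency and no background. This is the setting of Ref.~\cite{Backus}. We work at leading order in $r_B$, take $\sin2\gamma\neq0$, and normalise $\int_\Omega(p+\bar p)\,dz=1$, so that $N$ is the yield per $B$ charge. Set $\psi=\delta_B-\phi$ for the first pair of rates in Eq.~\eqref{eq:Brates} and $\psi=\delta_B+\phi$ for the second. Let $\E$ be the average over both, with measures $\bar p\,dz$ and $p\,dz$ respectively.

\emph{For any distribution of the phase, and with $\zeta=1-\cos2\gamma\cos2\psi$,}
\begin{equation}\label{eq:ellipse}
\frac1{V_*}\ \ge\ 4r_B^2\,\min_t\E\left[\frac{(t-\cos2\psi)^2}{\zeta}\right]=\frac{4r_B^2}{\cos^22\gamma}\left(\E[\zeta]-\frac1{\E[1/\zeta]}\right).
\end{equation}
The bound is positive unless $\cos2\psi$ is constant. At $\cos2\gamma=0$ the first form applies.

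To derive it, note that each pair of rates measures $X_\pm=r_B\cos(\psi\pm\gamma)$. The point
\[
P=\tfrac12\,(X_-+X_+,\ X_--X_+)=r_B\,(\cos\gamma\cos\psi,\ \sin\gamma\sin\psi)
\]
lies on an ellipse, and $\|d\ln\lambda\|^2=4\E[dX_+^2+dX_-^2]=8\E|dP|^2$. By Eq.~\eqref{eq:pyth}, $1/V_*$ is the minimum of this over all changes of $\theta$ and $\phi(z)$ with $d\gamma=1$. Changes of $\phi$ and $\delta_B$ move $P$ along the ellipse. The component of $dP$ along the unit normal $\sqrt{2/\zeta}\,(\sin\gamma\cos\psi,\cos\gamma\sin\psi)$ is
\[
\frac{r_B}{\sqrt{2\zeta}}\left[(\cos2\gamma-\cos2\psi)\,d\gamma+\sin2\gamma\;d\ln r_B\right].
\]
Keeping only this component gives the inequality. The equality follows from $\cos2\psi=(1-\zeta)/\cos2\gamma$ and $\min_{t'}\E[(\zeta-t')^2/\zeta]=\E[\zeta]-1/\E[1/\zeta]$.

For uniform phases, $\E[\zeta]=1$, $\E[1/\zeta]=1/|\sin2\gamma|$ and $I_\md=4r_B^2\,\mathbf 1$. Therefore, whatever the magnitudes,
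\begin{equation}\label{eq:nocharm}
V_*\le(1+|\sin2\gamma|)\,V_\md .
\end{equation}
At the measured $\gamma$, having no strong-phase input increases the uncertainty by less than $35\%$.

Fixed weights obey no such bound. To show this we solve both problems for uniform phases and constant magnitudes, with $p+\bar p=1$, $a=p-\bar p$ and $\sin2\delta_B\neq0$. We abbreviate $c_2=\cos2\gamma$ and $s_2=\sin2\gamma$, and $\E$ is now the average over $\phi$. The results are
\begin{align}
\frac{V_\fx}{V_\md}&=\frac1{\sin^22\delta_B}\left[1+\frac{a^2}{1-a^2}\,\frac{s_2^2}{1-c_2^2\cos^22\delta_B}\right],\label{eq:Vfix}\\
\frac{V_*}{V_\md}&=1+\frac{s_2^2\rho^2}{1+\eta-\rho^2-\nu^2/(1-k_0)},\label{eq:Vstar}
\end{align}
where
\begin{align*}
\rho^2&=1-(1-a^2)\sin^22\delta_B, & \eta&=\sqrt{1-c_2^2\rho^2},\\
\nu&=\frac{c_2(1-a^2)\sin4\delta_B}{2\rho}, & k_0&=a^2\,\frac{1+\eta-2c_2^2+c_2^2/\rho^2}{\eta(1+\eta)} .
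\end{align*}

For Eq.~\eqref{eq:Vfix}, let $H=(H_+,H_-)$ and $\bar H$ be $2\sqrt{p\bar p}$ times the weights of the two pairs of samples. The condition $\cD^\dagger h=0$ says that
\[
H+\bar H=2\alpha\,(\cos\omega_-,-\cos\omega_+),\qquad H-\bar H=2\alpha'\,(\sin\omega_-,-\sin\omega_+)
\]
for some functions $\alpha,\alpha'$. The mean of the weighted sum then moves by
\[
-2r_B\left\{s_2\,d\delta_B\,\E[\alpha\cos\phi+\alpha'\sin\phi]+\sin2\delta_B\,d\gamma\,\E[\alpha\cos\phi-\alpha'\sin\phi]\right\},
\]
which must equal $d\gamma$. First harmonics suffice, so
\[
\alpha=\frac{-\cos\phi+t_1\sin\phi}{2r_B\sin2\delta_B},\qquad \alpha'=\frac{\sin\phi+t_2\cos\phi}{2r_B\sin2\delta_B},
\]
with $t_1,t_2$ free. Writing $e=c_2\cos2\delta_B$, the variance $\E[p|H|^2+\bar p|\bar H|^2]/(4p\bar p)$ becomes
\[
\frac{2+(1+e)t_1^2+(1-e)t_2^2+2ac_2\sin2\delta_B\,(t_1-t_2)}{8r_B^2(1-a^2)\sin^22\delta_B}.
\]
Its minimum over $t_1$ and $t_2$ gives Eq.~\eqref{eq:Vfix}.

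For Eq.~\eqref{eq:Vstar}, we project out the direction $\partial_\phi$ at each $z$. In units of $4r_B^2$, the metric is $2|dP|^2/r_B^2$, summed over the two pairs with weights $\bar p$ and $p$. Define the uniformly distributed angle $\chi$ by $\rho e^{i\chi}=e^{2i\phi}(\cos2\delta_B+ia\sin2\delta_B)$. From
\[
|\partial_\psi P|^2=\tfrac12r_B^2\zeta,\qquad \partial_\gamma P\cdot\partial_\psi P=\tfrac12r_B^2s_2\sin2\psi,\qquad P\cdot\partial_\psi P=-\tfrac12r_B^2c_2\sin2\psi,
\]
the squared length of $\partial_\phi$ is $\Lambda=1-c_2\rho\cos\chi$. Its products with the three directions $\partial_\theta$ form the vector
\[
\ell\sin\chi+\big(0,\,0,\,a(1-c_2\cos\chi/\rho)\big),\qquad \ell=(s_2\rho,\,-c_2\rho,\,\nu).
\]
The averages needed are
\[
\E\frac1\Lambda=\frac1\eta,\qquad \E\frac{\cos\chi}\Lambda=\frac{c_2\rho}{\eta(1+\eta)},\qquad \E\frac{\cos^2\chi}\Lambda=\frac1{\eta(1+\eta)},\qquad \E\frac{\sin^2\chi}\Lambda=\frac1{1+\eta},
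\]
while terms odd in $\chi$ vanish. They give $I_*/4r_B^2={\rm diag}(1,1,1-k_0)-\ell\ell^T/(1+\eta)$. Inverting this rank-one modification of a diagonal matrix gives Eq.~\eqref{eq:Vstar}.

Table~\ref{tab} compares the two results. For an amplitude ratio of $1/3$, any fixed-weight method needs about $1.9$ times as many $B$ decays, or more, to match Eq.~\eqref{eq:est}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
$|\bar A/A|$ & $1$ & $1/2$ & $1/3$ & $\to0$\\
\hline
Limit for fixed weights, $V_\fx/V_\md$ & 1.18 & 1.64 & 2.63 & $\to\infty$\\
This work, $V_*/V_\md$ & 1.07 & 1.21 & 1.39 & $\le1.81$\\
\hline
\end{tabular}
\caption{\small Variance of $\gamma$ without threshold data, relative to that for a known amplitude. The entries follow from Eqs.~\eqref{eq:nocharm}--\eqref{eq:Vstar} at the central values in Eq.~\eqref{eq:values}. They assume uniform phases and $r_B\ll|\bar A/A|$.}
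\label{tab}
\end{table}

\subsection{Experimental status}

The BESIII inputs contribute $0.6^\circ$ to the $5.0^\circ$ uncertainty of the joint analysis~\cite{Zeng}, so reducing this term would change little today. It is, however, already larger than the projected $0.35^\circ$. The gain matters once the $B$ samples have outgrown the threshold samples.

There are three limitations. First, the results are asymptotic, and the behaviour at a given yield has to be checked with pseudoexperiments. Second, uniform phases are an idealisation. Sections~\ref{sec:gamma}--\ref{sec:adaptive} and Eq.~\eqref{eq:ellipse} do not use it, but the gain for $D\to K^0_{\rm S}\pi^+\pi^-$ requires a numerical evaluation of Eq.~\eqref{eq:gap}, which we have not carried out. Third, efficiencies and backgrounds are taken as known up to finitely many parameters, and resolution is neglected. If smearing makes $u^Tgu-c$ slightly non-zero, the derivation of Eq.~\eqref{eq:bias} gives a first-order shift $\frac12I_*^{-1}\int\kappa\,(u^Tgu-c)\,dz$ in $\hat\theta$. An analysis that uses Eq.~\eqref{eq:pure} must correct for it.

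\section{Conclusion}

The best large-sample variance of a model-independent determination of $\gamma$ from the rates in Eq.~\eqref{eq:model} is $V_*/N$, and the weights of Eq.~\eqref{eq:w} reach it. Binned and Fourier analyses are limited to $V_\fx/N$, because fixed weights cannot exploit the relation $C^2+S^2=p\bar p$. For uniform phases, using this relation removes at least half of the strong-phase variance of the best first-harmonic analysis, or a third when double Dalitz samples are included. At leading order in $r_B$, it also keeps the uncertainty without threshold data within $35\%$ of that for a known amplitude. The next step is to evaluate these weights with realistic amplitudes and detector response.

\begin{thebibliography}{99}
\bibitem{WG5} K.~K.~Vos, M.~Sevior and S.~Perazzini, arXiv:1901.03604.
\bibitem{Backus} J.~V.~Backus, M.~Freytsis, Y.~Grossman, S.~Schacht and J.~Zupan, arXiv:2211.05133.
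\bibitem{BZ} J.~Brod and J.~Zupan, JHEP 01 (2014) 051, arXiv:1308.5663.
\bibitem{LHCb26} LHCb collaboration, arXiv:2611.26449.
\bibitem{GGSZ} A.~Giri, Y.~Grossman, A.~Soffer and J.~Zupan, Phys.\ Rev.\ D68 (2003) 054018, arXiv:hep-ph/0303187.
\bibitem{BP} A.~Bondar and A.~Poluektov, Eur.\ Phys.\ J.\ C55 (2008) 51.
\bibitem{BJM} M.~Bovill, N.~Jurik and S.~Malde, arXiv:2606.13948.
\bibitem{Poluektov} A.~Poluektov, Eur.\ Phys.\ J.\ C78 (2018) 121, arXiv:1712.08326.
\bibitem{Joint} BESIII and LHCb collaborations, arXiv:2604.05701 and arXiv:2604.05712.
\bibitem{ADS} D.~Atwood, I.~Dunietz and A.~Soni, Phys.\ Rev.\ D63 (2001) 036005, arXiv:hep-ph/0008090.
\bibitem{Lane} J.~Lane, E.~Gersabeck and J.~Rademacker, JHEP 09 (2023) 007, arXiv:2305.10787.
\bibitem{Flows} Y.~Grossman, T.~Menzo, S.~Schacht, C.~Sieng and J.~Zupan, arXiv:2605.06768.
\bibitem{vdV} A.~W.~van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.
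\bibitem{Schick} A.~Schick, Ann.\ Statist.\ 14 (1986) 1139.
\bibitem{AS} D.~Atwood and A.~Soni, Phys.\ Rev.\ D45 (1992) 2405.
\bibitem{Zhu} H.~Zhu, J.~ter Hoeve, M.~Kuusela, M.~Ubiali and L.~Wasserman, arXiv:2611.04267.
\bibitem{vdVW} A.~W.~van der Vaart and J.~A.~Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
\bibitem{RB} P.~Reynaud-Bouret, Probab.\ Theory Relat.\ Fields 126 (2003) 103.
\bibitem{Zeng} S.~Zeng (for the BESIII collaboration), arXiv:2611.18944.
\end{thebibliography}

\end{document}
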